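\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}

\title[Fixed points of Whittaker groups]{Fixed points of Whittaker groups: a sharp finite criterion for good position}
\author{Claude}
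\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a discretely valued field, let $p$ be a prime, and let $S \subset \proj_K^1$ consist of the pairs of fixed points of order-$p$ elements $s_0, \dots, s_g \in \PGL_2(K)$. Assuming the necessary condition that these pairs are separated, Yelton proved that $S$ gives rise to a split degenerate superelliptic curve of genus $(p-1)g$ exactly when some sequence of foldings turns $S$ into an optimal set. We strengthen this to a direct criterion. It is necessary and sufficient that every infinite-order word involving each $s_i$ at most $\kappa_i$ times be loxodromic, where $\kappa_i$ is a determinant of size $g-1$ computed from the cluster data of $S$. This bound is asymptotically sharp, with constant $1$, for every $K$, every $p$, and every $g \geq 2$. We also prove versions of both criteria for arbitrary finite subgroups of $\PGL_2$ over arbitrary real-valued fields. Finally, for $g \geq 2$ and $K$ complete of characteristic $0$, we show that no single first-order formula describes these sets $S$.
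\end{abstract}

\maketitle

\section{Introduction} \label{sec 1}

A $p$-cyclic cover of the projective line with split degenerate reduction over a non-archimedean field has two descriptions by finitely many points. The algebraic one uses the branch points of the cover. The analytic one uses the fixed points of finitely many fractional linear transformations of order $p$, from which one builds a Schottky group uniformizing the curve. Not every configuration of fixed points occurs, and the subject of this paper is how to recognize those that do.

\subsection{Superelliptic sets and systems in good position} \label{sec 1 setting}

Let $K$ be a field with a nontrivial valuation $v : K^\times \to \rr$, and let $\cc_K$ be a completed algebraic closure. We call $K$ \emph{discretely valued} if $v(K^\times) = \zz$. We write $\proj_K^1$ for $K \cup \{\infty\}$. For $\gamma \in \PGL_2(K)$ represented by a matrix $M$, put
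\begin{equation} \label{eq ell}
\ell(\gamma) = \max\{0, \ v(\det M) - 2v(\operatorname{tr} M)\}.
\end{equation}
The element $\gamma$ is \emph{loxodromic} if $\ell(\gamma) > 0$. As in \cite[\S I.1]{GvdP}, a subgroup of $\PGL_2(K)$ is \emph{discontinuous} if all of its orbits in $\proj_{\cc_K}^1$ have compact closure and not every point is a limit point. It is a \emph{Schottky group} if it is also finitely generated and torsion-free. By Mumford's theorem \cite{Mum}, Schottky groups uniformize the curves with split degenerate reduction.

Suppose that $K$ contains a primitive $p$th root of unity $\zeta$, where $p$ is prime. Let $g \geq 1$, and let $S = \{a_0, b_0, \dots, a_g, b_g\} \subset \proj_K^1$ be a set of $2g + 2$ points grouped into pairs. Choose elements $s_i \in \PGL_2(K)$ of order $p$ fixing $a_i$ and $b_i$. Let $\Gamma_0 = \langle s_0, \dots, s_g \rangle$, and let $\Gamma \lhd \Gamma_0$ consist of the products of powers of the $s_i$ whose exponents add up to a multiple of $p$. The split degenerate $p$-cyclic covers of the line are uniformized by such groups $\Gamma$ (see \cite[\S IX.2]{GvdP} and \cite[\S2]{vS}), and $\Gamma_0$ is then called a \emph{$p$-Whittaker group}. The sets $S$ which occur are singled out by the following definition from \cite{Y}.

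\begin{dfn} \label{dfn superelliptic}
Let $K$ be discretely valued. The set $S$ is \emph{superelliptic} if
\begin{enumerate}[(i)]
\item all nontrivial elements of $\Gamma$ are loxodromic; and
\item no set of $g$ elements generates $\Gamma_0$.
\end{enumerate}
\end{dfn}

We treat the pairing as part of the data, since at most one pairing of a given set can have these properties \cite[Remark 2.15]{Y}. We will work in the following wider setting, in which neither $v$ nor the characteristic of $K$ is restricted.

\begin{dfn} \label{dfn system}
A \emph{system} is a tuple $\G = (G_i)_{i \in I}$ of nontrivial finite subgroups of $\PGL_2(K)$, where $I = \{0, \dots, g\}$ and $g \geq 1$. Let $W = G_0 * \dots * G_g$ be the abstract free product and $\rho : W \to \PGL_2(K)$ the natural map. The system is \emph{in good position} if $\rho$ is injective with discontinuous image. The system \emph{associated to} $S$ is given by $G_i = \langle s_i \rangle$.

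By a \emph{word} we mean an element $w \in W$ of infinite order. It is conjugate to a product $h_1 \cdots h_N$ of $N \geq 2$ \emph{letters} $h_n \in G_{i_n} \smallsetminus \{1\}$ with $i_n \neq i_{n+1}$ for all $n \in \zz / N\zz$, and this product is unique up to rotation. We call $|w| := N$ the \emph{length} of $w$, and we put
\[
|w|_i = \#\{n \in \zz/N\zz \mid i_n = i\}, \qquad \ell(w) = \ell(\rho(w)).
\]
\end{dfn}

\subsection{Our main results} \label{sec 1 results}

Condition (i) of Definition \ref{dfn superelliptic} involves infinitely many elements. This raises the first of our two questions.

\begin{question} \label{question direct}
Can one write down in advance a finite list of inequalities which decides whether $S$ is superelliptic? If so, how complicated must the list be?
\end{question}

\begin{question} \label{question general}
How can good position be recognized when the finite groups and the valuation are arbitrary?
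\end{question}

The problem of recognizing superelliptic sets goes back, for $p = 2$, to Gerritzen and van der Put \cite[p.~279]{GvdP}. They and Kadziela \cite[Theorem 5.7]{Kad} gave sufficient conditions. Yelton \cite{Y} showed that a superelliptic set is \emph{clustered in $\frac{v(p)}{p-1}$-separated pairs}. His main theorem \cite[Theorem 3.13]{Y} says that a set with this property is superelliptic if and only if operations called \emph{foldings} transform it into an \emph{optimal} set. That test is recursive, and his non-recursive reformulation \cite[Remark 3.21]{Y} quantifies over the whole group. More recently, van der Put and Top \cite{vdPT} revisited the case $p = 2$. They note that good position can be decided by an algorithm, but that a closed formula seems impossible even for $g = 2$. There are also algorithms for other generating sets of groups acting on trees \cite{MR, Con, CS, Mar}. To our knowledge, none of these works bounds the length of the words that have to be examined.

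Our answer to Question \ref{question direct} uses a finite metric tree attached to $S$. It is the convex hull of $S$ in the Berkovich line, with the part fixed by each $s_i$ contracted to a point labeled $i$. Its metric $d$ depends only on the cluster data of $S$. For $i \in I$, choose any $j \neq i$ and put
\begin{equation} \label{eq kappa}
\kappa_i = \det\Big( \frac{d(j, a) + d(j, b) - d(a, b)}{2} \Big)_{a, b \in I \smallsetminus \{i, j\}}.
\end{equation}
This is a positive integer which does not depend on $j$. Our main result, Theorem \ref{thm main}, says that for $S$ clustered in $\frac{v(p)}{p-1}$-separated pairs,
\[
S \text{ is superelliptic} \iff \text{every word $w$ with $|w|_i \leq \kappa_i$ for all $i$ is loxodromic}.
\]
By (\ref{eq ell}), the right side is a finite list of inequalities between valuations of polynomials in the points of $S$. When it holds, we obtain the estimate $\ell(w) \geq 2|w|_i / \kappa_i$ for \emph{every} word $w$ and index $i$.

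The criterion is sharp. Suppose that the fixed locus of each $s_i$ comes within distance $\Delta$ of that of $s_0$. Then $\kappa_i \leq \Delta^{g-1}$ for $i \geq 1$. For every $K$, $p$, and $g \geq 2$ and all large $\Delta$, Theorem \ref{thm sharp} provides such a set which is not superelliptic, but for which each non-loxodromic word has
\[
|w|_1 \geq \Big(\Delta - \frac{2v(p)}{p-1} - 4\Big)^{g-1}.
\]
One might still hope for a criterion of some other kind that does not vary with the cluster data. Proposition \ref{prop no formula} excludes every first-order criterion over complete fields of characteristic $0$, which confirms the expectation of van der Put and Top for those fields.

Theorem \ref{thm main} is proved for all finite groups whose elements have $K$-rational fixed points. Theorem \ref{thm general} removes the remaining hypotheses and answers Question \ref{question general}. Over any real-valued field, a system is in good position if and only if it can be folded into an optimal one, and this happens if and only if $\ell$ is bounded away from $0$ on words. Any given lower bound for $\ell$ can again be checked on an explicit finite list. The uniform lower bound is needed: Proposition \ref{prop exotic} shows that Yelton's theorem becomes false if Definition \ref{dfn superelliptic} is carried over verbatim to arbitrary valuations.

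Foldings, optimal sets, and the argument that optimal sets are superelliptic are taken from \cite{Y}. They are close to the Nielsen methods of \cite{Wei, KW} and to the trees of groups of \cite{Kato}. Our new ingredient is an exact inequality (Proposition \ref{prop size}) which compares a word with the volumes of projections of a polytope and loses nothing under folding. The asymmetry theorems for outer spaces \cite{AKB, Syr} are estimates in a similar spirit; we do not use them. We stress that our list of words can be exponentially long, so folding remains the better way to test an individual set.

\subsection{Outline of the paper} \label{sec 1 outline}

In \S\ref{sec 2} we attach a tree and a polytope to a system and interpret $\kappa_i$ as a volume. In \S\ref{sec 3} we follow a word through a sequence of foldings, prove the two criteria, and work out some special cases. The examples showing that the criteria are sharp are in \S\ref{sec 4}.

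\section{Preliminaries on finite groups acting on the Berkovich projective line} \label{sec 2}

\subsection{The tree of discs} \label{sec 2 tree}

Let $\hh$ be the set of discs $\{z \in \cc_K \mid v(z - c) \geq r\}$ with $c \in \cc_K$ and $r \in \rr$, that is, the points of Types II and III of the Berkovich line. With its usual metric $\delta$, it is a real tree with boundary $\proj_{\cc_K}^1$, on which $\PGL_2(K)$ acts by isometries. We write $o \in \hh$ for the unit disc.

The following facts can be found in \cite[\S2.2]{Y}. A loxodromic element $\gamma$ translates a line by $\ell(\gamma)$, which is its least displacement. Any other element fixes a non-empty closed subtree $\Fix(\gamma)$. If $\gamma$ has order $p$ and fixes distinct points $a, b \in \proj_K^1$, then $\Fix(\gamma)$ is the closed neighborhood of radius
\[
\varrho := v(\zeta - 1) = \tfrac{v(p)}{p-1}
\]
of the line from $a$ to $b$.

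We also use some standard facts on real trees \cite[\S1]{CM}. A finite group of isometries fixes a point. Two disjoint non-empty closed subtrees are joined by a unique shortest segment, their \emph{bridge}. If $\gamma$ and $\gamma'$ both have fixed points, then
\begin{equation} \label{eq product}
\ell(\gamma\gamma') = 2\delta(\Fix(\gamma), \Fix(\gamma')).
\end{equation}
A \emph{branch} at a closed subtree $E$ is a connected component of $\hh \smallsetminus E$. If $U$ is a branch at $E$, then $U \cup E$ and $\hh \smallsetminus U$ are both subtrees.

\begin{lemma} \label{lemma chain}
Let $(E_n)_{n \in \zz}$ be non-empty closed subtrees such that, for each $n$, the sets $E_{n-1}$ and $E_{n+1}$ lie in distinct branches at $E_n$. Let $N \geq 1$, and suppose that $\gamma(E_n) = E_{n+N}$ for all $n$. Then $\ell(\gamma) \geq \sum_{n=1}^N \delta(E_n, E_{n+1}) > 0$.
\end{lemma}

\begin{proof}
Join the bridge from $E_{n-1}$ to $E_n$ to the bridge from $E_n$ to $E_{n+1}$ by a segment inside $E_n$, which may be a point. The two bridges meet $E_n$ only at their endpoints and run into distinct branches at $E_n$. The resulting bi-infinite path therefore never backtracks, so it is a line. The element $\gamma$ translates it by at least the stated amount.
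\end{proof}

\begin{lemma} \label{lemma discontinuous}
Let $\G$ be a system.
\begin{enumerate}[(a)]
\item If $\G$ is in good position, then $\ell$ has a positive lower bound on words.
\item If there is $c > 0$ with $\ell(w) \geq c|w|$ for all words $w$, then $\G$ is in good position.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $W \to \prod_i G_i$ is torsion-free and of finite index, so $\rho$ maps it isomorphically onto a Schottky group. By \cite[\S I.4]{GvdP}, this group has a good fundamental domain over $\cc_K$. That is, in a suitable coordinate there are pairwise disjoint closed discs $D_k^{\pm}$ and free generators $\gamma_k$ carrying the complement of $D_k^-$ onto a maximal open disc in $D_k^+$. The translates of the finite tree spanned by the points $D_k^\pm \in \hh$ tile an invariant subtree and meet only at translates of these points. Hence the least distance between two of the $D_k^\pm$ bounds $\ell$ from below on the nontrivial elements of the Schottky group. Since $\ell(w^n) = n\ell(w)$, part (a) follows.

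(b) Elements of finite order in $W$ are conjugate into the factors, so $\rho$ is injective. Any reduced product of $N \geq 1$ letters becomes cyclically reduced of length at least $2$ after appending at most one letter. It therefore moves $o$ by at least $cN - c'$, with $c'$ a constant. Thus $w \mapsto w(o)$ is a quasi-isometric embedding of the hyperbolic group $W$ in $\hh$. It extends continuously to the boundary of $W$, whose image is a compact invariant set $\mathcal{L} \subset \proj_{\cc_K}^1$.

Any sequence of distinct elements $w_n \in W$ has a subsequence with $w_n(o) \to \xi$ and $w_n^{-1}(o) \to \xi'$ for some $\xi, \xi' \in \mathcal{L}$. Along it, we have $w_n(z) \to \xi$ for every boundary point $z \neq \xi'$, while $w_n(\xi')$ stays in $\mathcal{L}$. So all orbits have compact closure, and all limit points lie in $\mathcal{L}$. As $\proj_{\cc_K}^1$ is not compact, $\rho(W)$ is discontinuous.
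\end{proof}

\subsection{Separated systems and their skeleta} \label{sec 2 skeleta}

Given a system $\G$, put
\[
F_i = \bigcup_{h \in G_i \smallsetminus \{1\}} \Fix(h).
\]
This is a closed $G_i$-invariant subtree, since all the sets in the union contain a point fixed by $G_i$. \emph{The group $G_i$ permutes the branches at $F_i$ freely.} Indeed, an element preserving a branch $U$ acts on the subtree $U$ with finite order and so fixes a point of $U$, which is possible only for the identity.

\begin{dfn} \label{dfn skeleton}
The \emph{gaps} of $\G$ are the numbers $\delta(F_a, F_b)$ for $a \neq b$. The system is \emph{separated} if all gaps are positive and \emph{$\epsilon$-separated} if all gaps are at least $\epsilon > 0$.

Let $\G$ be separated, and let $\Sigma$ be the smallest subtree containing all $F_i$. The \emph{skeleton} of $\G$ is the finite metric tree obtained from $\Sigma$ by contracting each $F_i$ to a vertex labeled $i$. We write $d$ for the resulting metric on $I$ and define $\kappa_i$ by (\ref{eq kappa}), an empty determinant being $1$.
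\end{dfn}

Thus $d(a, b)$ is the length of the part of the bridge from $F_a$ to $F_b$ that lies outside $\bigcup_i F_i$. In particular, for $a \neq b$ it is a non-empty sum of at most $g$ gaps. By (\ref{eq product}), every system satisfies
\begin{equation} \label{eq gap}
2\delta(F_a, F_b) = \min\{\ell(hh') \mid h \in G_a \smallsetminus \{1\}, \ h' \in G_b \smallsetminus \{1\}\} \qquad (a \neq b).
\end{equation}
Hence a system in good position is separated. The system associated to $S$ is separated precisely when $S$ is clustered in $\frac{v(p)}{p-1}$-separated pairs in the sense of \cite[Definition 2.14]{Y}.

We call a system \emph{split} if the fixed points in $\proj_{\cc_K}^1$ of all its letters are $K$-rational. The system associated to $S$ is split, and any system becomes split over a finite extension of $K$.

\begin{lemma} \label{lemma integral}
If $K$ is discretely valued and $\G$ is split and separated, then all gaps and all edge lengths of the skeleton are integers.
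\end{lemma}

\begin{proof}
The discs with center in $K$ form the Bruhat--Tits tree $\mathcal{B} \subset \hh$, a simplicial tree with edges of length $1$. Each letter is conjugate in $\PGL_2(K)$ to a translation or to multiplication by a root of unity, so it fixes a vertex of $\mathcal{B}$. Hence each $F_i \cap \mathcal{B}$ is a non-empty subcomplex. The bridges between the $F_i$ are therefore edge paths in $\mathcal{B}$, and the skeleton is made of edges of $\mathcal{B}$.
\end{proof}

\subsection{The Lipschitz polytope of a skeleton} \label{sec 2 polytope}

Let $V$ be the $g$-dimensional space of functions $I \to \rr$ modulo constants, and write $\one_C$ for the indicator function of $C \subseteq I$. We call $C$ \emph{proper} if $C \neq \varnothing, I$. We normalize volumes on $V$ and, for proper $C$, on $V / \rr\one_C$ so that the integer-valued functions give a lattice of covolume $1$.

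\begin{dfn} \label{dfn polytope}
For a metric $d$ on $I$, let
\[
P(d) = \{f \in V \mid |f(a) - f(b)| \leq \tfrac{1}{2} d(a, b) \text{ for all } a, b \in I\}.
\]
For proper $C$, let $\Phi_d(C)$ be the volume of the image of $P(d)$ in $V / \rr\one_C$. Put $\Phi_d(\varnothing) = \Phi_d(I) = 0$.
\end{dfn}

\begin{prop} \label{prop Phi}
The function $\Phi_d$ has the following properties.
\begin{enumerate}[(a)]
\item We have $\Phi_d(C) = \Phi_d(I \smallsetminus C)$. If $d' \leq d$, then $\Phi_{d'} \leq \Phi_d$.
\item Suppose that $I = A \sqcup \{j\} \sqcup B$ and that $d(a, b) = d(a, j) + d(j, b)$ for all $a \in A$ and $b \in B$. Then $\Phi_d(C) = \Phi_d(C \cap A) + \Phi_d(C \cap B)$ whenever $j \notin C$.
\item If $d(a, b) \geq \epsilon$ for all $a \neq b$, then $\Phi_d(C) \geq (\epsilon / 2)^{g-1}$ for proper $C$.
\item If $d$ comes from a skeleton, then $\Phi_d(\{i\}) = \kappa_i$. If moreover the edge lengths are integers, then $\Phi_d(C) \geq 1$ for proper $C$.
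\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $\one_{I \smallsetminus C} = -\one_C$ in $V$ and $P(d') \subseteq P(d)$.

For (b), identify $V$ with $\rr^A \times \rr^B$ by requiring $f(j) = 0$. The inequality for a pair $(a, b) \in A \times B$ follows from those for $(a, j)$ and $(j, b)$. So $P(d)$ is the product of a polytope in $\rr^A$ and one in $\rr^B$. For each facet $Q$ of $P(d)$, let $\nu_Q$ be the outer normal vector whose length is the area of $Q$. For proper $C$ the vector $\one_C$ is primitive in the lattice, so $\Phi_d(C)$ is the new volume swept out when $P(d)$ is moved along $\one_C$. That is,
\[
\Phi_d(C) = \sum_Q \max\{0, \langle \nu_Q, \one_C \rangle\},
\]
and this also holds for $C = \varnothing$. Each $\nu_Q$ lies in $\rr^A$ or in $\rr^B$, which gives (b).

For (c), choose $a \in C$ and $b \notin C$, and identify $V / \rr\one_C$ with the functions vanishing at $a$ and $b$. Those among them with values in $[0, \epsilon / 2]$ lie in $P(d)$.

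For (d), fix $j \neq i$. For an edge $e$ of the skeleton, let $\lambda_e$ be its length and $\chi_e$ the indicator function of the set of indices that $e$ separates from $j$. A $\frac{1}{2}$-Lipschitz function on $I$ extends to one on all vertices of the skeleton. Recording its increments along the edges gives the known description (compare \cite{God})
\[
P(d) = \Big\{ \sum_e c_e \chi_e \ \Big| \ |c_e| \leq \lambda_e / 2 \Big\}.
\]
The image of $P(d)$ in $V / \rr\one_C$ is thus a sum of segments. The volume of a sum of segments is the sum of the volumes of the parallelepipeds that they span \cite{She}, so
\[
\Phi_d(C) = \sum_E |\det \chi_E| \prod_{e \in E} \lambda_e.
\]
Here $E$ runs over the sets of $g - 1$ edges, and $\chi_E$ is the matrix of the images of the $\chi_e$, $e \in E$, in a lattice basis. If all $\lambda_e$ are integers, this positive number is an integer.

Now take $C = \{i\}$, with coordinates $f(a) - f(j)$ for $a \in I \smallsetminus \{i, j\}$. The columns of $\chi_E$ are indicator functions of sets, any two of which are nested or disjoint. Subtracting columns from one another makes these sets disjoint, so $\det \chi_E \in \{0, \pm 1\}$. We may therefore replace $|\det \chi_E|$ by its square, and the Cauchy--Binet formula gives
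\[
\Phi_d(\{i\}) = \det\Big( \sum_e \lambda_e \chi_e(a) \chi_e(b) \Big)_{a, b \in I \smallsetminus \{i, j\}}.
\]
The $(a, b)$-entry is the length of the common part of the paths from $j$ to $a$ and to $b$. This is the entry in (\ref{eq kappa}).
\end{proof}

\begin{rmk} \label{rmk forests}
The proof shows that the matrix in (\ref{eq kappa}) is positive definite and that $\kappa_i$ does not depend on $j$. Moreover, $\det \chi_E \neq 0$ exactly when the $g$ labeled vertices other than $i$ lie in the $g$ different components left by deleting $E$. So if the skeleton is subdivided into edges of length $1$, then $\kappa_i$ counts the ways of disconnecting those vertices from one another by deleting $g - 1$ edges.
\end{rmk}

\section{Foldings and the lengths of words} \label{sec 3}

\subsection{Folding a system} \label{sec 3 folding}

\begin{dfn} \label{dfn folding}
Let $\G$ be a separated system. A branch at $F_j$ is \emph{occupied} if it contains some $F_i$. Choose an index $j$, an occupied branch $U$ at $F_j$, and an element $s \in G_j \smallsetminus \{1\}$. Put
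\[
B = \{i \in I \mid F_i \subset U\}, \qquad A = I \smallsetminus (B \cup \{j\}).
\]
The corresponding \emph{folding} $\G \to \G'$ is given by $G_i' = sG_is^{-1}$ for $i \in B$ and $G_i' = G_i$ for $i \notin B$. It is \emph{reducing} if $s(U)$ is also occupied. A system is \emph{optimal} if it is separated and has no reducing folding. \emph{Folding equivalence} is the equivalence relation generated by foldings.
\end{dfn}

Conjugating the factors indexed by $B$ by $s$ inside $W$ gives a new free product decomposition of $W$. We use it to identify the pair $(W, \rho)$ with the corresponding pair for $\G'$. Then good position and the function $\ell$ are unchanged by a folding, while the letters of a word do change. Foldings of split systems are split.

\begin{rmk} \label{rmk comparison}
For the system associated to $S$, the foldings of \cite[Definition 3.5]{Y} are foldings in our sense, and those called good or bad there are the reducing ones among them \cite[Corollary 3.10]{Y}. By \cite[Proposition 3.11]{Y}, the two notions of being optimal agree.
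\end{rmk}

\begin{prop} \label{prop distances}
Let $\G \to \G'$ be a folding as in Definition \ref{dfn folding}.
\begin{enumerate}[(a)]
\item We have $d(a, b) = d(a, j) + d(j, b)$ for $a \in A$ and $b \in B$.
\item If $\G'$ is separated, its metric satisfies $d' \leq d$. If the folding is also reducing, then $d' \neq d$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a \in A$ and $b \in B$, the sets $F_a$ and $F_b$ lie in distinct branches at $F_j$. Their bridge therefore passes through $F_j$, which gives (a).

The bridge for two indices in $A \cup \{j\}$ lies in $\hh \smallsetminus U$, so it meets only sets $F_i$ with $i \in A \cup \{j\}$. The folding moves none of these sets. Hence $d' \leq d$ on $A \cup \{j\}$. The bridge for two indices in $B \cup \{j\}$ lies in $U \cup F_j$, so it meets only sets $F_i$ with $i \in B \cup \{j\}$. All of these satisfy $F_i' = s(F_i)$. Hence $d' \leq d$ on $B \cup \{j\}$. For $a \in A$ and $b \in B$, we now get
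\[
d'(a, b) \leq d'(a, j) + d'(j, b) \leq d(a, j) + d(j, b) = d(a, b).
\]
If the folding is reducing, choose $a \in A$ with $F_a \subset s(U)$. Then $F_a'$ and $F_b'$ lie in the same branch at $F_j$, so the first inequality is strict.
\end{proof}

To measure a word, we count how often it enters or leaves a set of indices, as in Whitehead's method for free groups \cite{Whi}, and compare this count with $\Phi_d$.

\begin{dfn} \label{dfn size}
Let $w$ be a word whose letters with respect to $\G$ have the cyclic sequence of indices $i_1, \dots, i_N$. For $C \subseteq I$, put
\[
m_w(C) = \sum_{n \in \zz / N\zz} |\one_C(i_n) - \one_C(i_{n+1})|.
\]
If $\G$ is separated, the \emph{size} $\|w\|_{\G}$ is the maximum of $m_w(C) / \Phi_d(C)$ over all proper $C$.
\end{dfn}

We have $m_w(C) \leq |w|$ and $m_w(\{i\}) = 2|w|_i$. By Proposition \ref{prop Phi}(d), it follows that
\begin{equation} \label{eq letters}
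2|w|_i \leq \kappa_i \|w\|_{\G}.
\end{equation}
The next proposition is the key to all of our bounds.

\begin{prop} \label{prop size}
Let $\G \to \G'$ be a folding, and let $w$ be a word.
\begin{enumerate}[(a)]
\item If $\G'$ is separated, then $\|w\|_{\G} \leq \|w\|_{\G'}$.
\item Suppose that $\Phi_d(C) \geq \theta > 0$ for all proper $C$ and that $w$ has length $N$ with respect to $\G'$. Then $\|w\|_{\G} \leq N / \theta$, whether or not $\G'$ is separated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ and $m'$ be the functions $m_w$ for $\G$ and $\G'$. We claim that
\begin{equation} \label{eq one side}
m(C) \leq m'(C) \quad \text{if } C \subseteq A \text{ or } C \subseteq B.
\end{equation}
Start with the cyclic sequence of letters of $w$ for $\G'$. Write each letter with index $b \in B$ as $shs^{-1}$ with $h \in G_b$, and cancel $s^{-1}s$ between consecutive letters of this kind. The effect on the sequence of indices is to insert $j$ wherever an index in $B$ is adjacent to one outside $B$. At least one of those two indices lies outside $C$, as does $j$. So the insertion does not change the number of passages between $C$ and its complement. The letters of $w$ for $\G$ are now obtained by merging adjacent letters with equal index and discarding trivial ones. Each such step deletes a term from the cyclic sequence of indices, which cannot increase the number of passages. This proves (\ref{eq one side}).

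Let $C$ be any proper subset. Neither $m$ nor $\Phi_d$ changes on passing to complements, so we may assume that $j \notin C$. The triangle inequality and (\ref{eq one side}) give
\[
m(C) \leq m(C \cap A) + m(C \cap B) \leq m'(C \cap A) + m'(C \cap B).
\]
On the other hand, Propositions \ref{prop distances}(a) and \ref{prop Phi}(b) give
\[
\Phi_d(C) = \Phi_d(C \cap A) + \Phi_d(C \cap B).
\]
So $\|w\|_{\G} \leq c$ for any constant $c$ satisfying $m' \leq c\,\Phi_d$. In (a) we may take $c = \|w\|_{\G'}$, because $\Phi_{d'} \leq \Phi_d$ by Propositions \ref{prop distances}(b) and \ref{prop Phi}(a). In (b) we may take $c = N / \theta$.
\end{proof}

\subsection{The criteria for good position} \label{sec 3 criteria}

We can now state our main result and its counterpart for general valuations. The numbers $|w|_i$ and $\kappa_i$ always refer to the original system $\G$.

\begin{thm} \label{thm main}
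Let $K$ be discretely valued, and let $\G$ be a split separated system. The following are equivalent.
\begin{enumerate}[(a)]
\item The system $\G$ is in good position.
\item The system $\G$ is folding equivalent to an optimal system.
\item Every word $w$ with $|w|_i \leq \kappa_i$ for all $i \in I$ is loxodromic.
\item We have $\ell(w) \geq 2|w|_i / \kappa_i$ for every word $w$ and every $i \in I$.
\end{enumerate}
If $\G$ is associated to a set $S$, these conditions hold if and only if $S$ is superelliptic.
\end{thm}

\begin{thm} \label{thm general}
Let $K$ be any field with a nontrivial real valuation, and let $\G$ be any separated system. The following are equivalent.
\begin{enumerate}[(a)]
\item The system $\G$ is in good position.
\item The function $\ell$ has a positive lower bound on words.
\item There is an $\epsilon > 0$ such that $\G$ is $\epsilon$-separated and $\ell(w) \geq 2\epsilon$ for every word $w$ with $|w|_i \leq (2 / \epsilon)^{g-1} \kappa_i$ for all $i \in I$.
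\item Every sequence of reducing foldings starting at $\G$ is finite, and every maximal one ends at an optimal system.
\item The system $\G$ is folding equivalent to an optimal system.
\end{enumerate}
Moreover, for any $\epsilon$ as in (c), we have $\ell(w) \geq 2\epsilon$ for all words $w$.
\end{thm}

The proofs rest on four lemmas. The first adapts \cite[Lemmas 3.15--3.18]{Y} to our setting.

\begin{lemma} \label{lemma optimal}
Let $\G$ be optimal and $\epsilon$-separated.
\begin{enumerate}[(a)]
\item Every word satisfies $\ell(w) \geq \epsilon|w|$. In particular, $\G$ is in good position.
\item If $w \in W \smallsetminus \{1\}$ and both $\eta$ and $w(\eta)$ lie in $\Sigma$, then $w \in G_i$ and $\eta \in F_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Optimality means that each letter in $G_j$ carries occupied branches at $F_j$ to unoccupied ones.

(a) We may assume that $w = h_1 \cdots h_N$ as in Definition \ref{dfn system}. Extend the letters periodically. Define $w_n$ for $n \in \zz$ by $w_0 = 1$ and $w_n = w_{n-1}h_n$, and put $E_n = w_n(F_{i_n})$. Then $w(E_n) = E_{n+N}$, and $w_{n-1}^{-1}$ carries $E_{n-1}, E_n, E_{n+1}$ to
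\[
F_{i_{n-1}}, \quad F_{i_n}, \quad h_n(F_{i_{n+1}}).
\]
The first set lies in an occupied branch at $F_{i_n}$ and the third in an unoccupied one. Now apply Lemmas \ref{lemma chain} and \ref{lemma discontinuous}(b).

(b) Unoccupied branches do not meet $\Sigma$. If $U$ is an unoccupied branch at $F_k$ and $j \neq k$, then $U \cup F_k$ is connected and misses $F_j$, so it lies in an occupied branch at $F_j$. Write $w$ as a reduced product $h_1 \cdots h_N$ with $h_n \in G_{i_n}$, and suppose that $\eta \notin F_{i_N}$. By descending induction, $h_n \cdots h_N(\eta)$ lies in an unoccupied branch at $F_{i_n}$. This gives $w(\eta) \notin \Sigma$, a contradiction. So $\eta \in F_{i_N}$. If $N \geq 2$, the same argument applies to $h_1 \cdots h_{N-1}$ and the point $h_N(\eta) \in \Sigma \smallsetminus F_{i_{N-1}}$. Hence $N = 1$.
\end{proof}

When $G_i$ has prime order, it fixes $F_i$ pointwise. Part (b) then says that $\Sigma$ meets each orbit of $\Gamma_0$ at most once, which contains the second assertion of \cite[Theorem 3.13]{Y}.

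For the other three lemmas, we fix an $\epsilon$-separated system $\G$ and a number $\theta$ in one of two ways:
\begin{itemize}
\item $K$ and $\G$ are arbitrary, and $\theta = (\epsilon / 2)^{g-1}$; or
\item $K$ is discretely valued, $\G$ is split, and $\epsilon = \theta = 1$.
\end{itemize}
In either case, Proposition \ref{prop Phi}(c)(d) and Lemma \ref{lemma integral} show that $\Phi \geq \theta$ on proper subsets for every $\epsilon$-separated system obtained from $\G$ by foldings. In the second case, such a system is $1$-separated as soon as it is separated.

\begin{lemma} \label{lemma pull back}
Let $\G = \G_0 \to \dots \to \G_n$ be a sequence of foldings in which $\G_0, \dots, \G_{n-1}$ are $\epsilon$-separated. If a word $w$ has length $N$ with respect to $\G_n$, then
\[
|w|_i \leq \frac{N\kappa_i}{2\theta} \quad \text{for all } i \in I.
\]
\end{lemma}

\begin{proof}
For $n \geq 1$, Proposition \ref{prop size} gives $\|w\|_{\G_0} \leq \dots \leq \|w\|_{\G_{n-1}} \leq N / \theta$. For $n = 0$, the bound $\|w\|_{\G_0} \leq N / \theta$ is immediate. Now use (\ref{eq letters}).
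\end{proof}

In \cite{Y}, folding stops because distances are integers and decrease. The next lemma needs no integrality.

\begin{lemma} \label{lemma terminates}
There is no infinite sequence $\G = \G_0 \to \G_1 \to \cdots$ of reducing foldings between $\epsilon$-separated systems.
\end{lemma}

\begin{proof}
Suppose that there is one. By (\ref{eq gap}), each gap of $\G_n$ equals $\frac{1}{2}\ell(w)$ for a word $w$ of length $2$ with respect to $\G_n$. Lemma \ref{lemma pull back} confines $w$ to a finite set of conjugacy classes that does not depend on $n$. So only finitely many numbers occur as gaps of the $\G_n$. Each value of the metric $d_n$ of $\G_n$ is a sum of at most $g$ gaps, so only finitely many metrics $d_n$ occur. This contradicts Proposition \ref{prop distances}(b).
\end{proof}

\begin{lemma} \label{lemma local to global}
Suppose that $\ell(w) \geq 2\epsilon$ for every word $w$ with $|w|_i \leq \kappa_i / \theta$ for all $i$. Then condition (d) of Theorem \ref{thm general} holds, and every word $w$ satisfies
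\[
\ell(w) \geq 2\epsilon \max\{1, \ \theta|w|_i / \kappa_i\} \quad \text{for all } i \in I.
\]
\end{lemma}

\begin{proof}
Consider a sequence of foldings starting at $\G$, and suppose that it has a first term $\G_n$ which is not $\epsilon$-separated. By (\ref{eq gap}), some word $w$ of length $2$ with respect to $\G_n$ has $\ell(w) < 2\epsilon$. Lemma \ref{lemma pull back} gives $|w|_i \leq \kappa_i / \theta$ for all $i$, contrary to the hypothesis. So all terms are $\epsilon$-separated.

By Lemma \ref{lemma terminates}, every sequence of reducing foldings is therefore finite. The last term $\G^*$ of a maximal one is $\epsilon$-separated and has no reducing folding, so it is optimal. If a word $w$ has length $N$ with respect to $\G^*$, then $\ell(w) \geq \epsilon N$ by Lemma \ref{lemma optimal}(a). We have $N \geq 2$, and $N \geq 2\theta|w|_i / \kappa_i$ by Lemma \ref{lemma pull back}.
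\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm general})]
Lemma \ref{lemma discontinuous}(a) shows that (a) implies (b). If (b) holds, then (c) holds with $\epsilon = \frac{1}{2}\inf_w \ell(w)$, by (\ref{eq gap}). Lemma \ref{lemma local to global} shows that (c) implies (d) and the final assertion. Clearly (d) implies (e), and (e) implies (a) by Lemma \ref{lemma optimal}(a).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm main})]
By Theorem \ref{thm general}, conditions (a) and (b) are equivalent and imply (c). Assume (c), and take $\epsilon = \theta = 1$. Every system obtained from $\G$ by foldings is separated. Indeed, the first one in a sequence to fail would have a non-loxodromic word of length $2$, and this word would have $|w|_i \leq \kappa_i$ for all $i$ by Lemma \ref{lemma pull back}. By Lemma \ref{lemma terminates}, reducing foldings therefore lead to an optimal $1$-separated system, which gives (b). Lemma \ref{lemma optimal}(a) then gives $\ell(w) \geq 2$ for all words, so (d) follows from Lemma \ref{lemma local to global}. Finally, (d) clearly implies (c).

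Now let $\G$ be associated to $S$. The group $\Gamma$ is the image under $\rho$ of the kernel of the map $W \to \zz / p\zz$ sending each $s_i$ to $1$, and this kernel is torsion-free. If $\G$ is in good position, all nontrivial elements of $\Gamma$ are therefore loxodromic. Also, $\Gamma_0 \cong W$ maps onto $(\zz / p\zz)^{g+1}$, so it needs $g + 1$ generators. Thus $S$ is superelliptic.

If $\G$ is not in good position, take a maximal sequence of reducing foldings. It is finite by Lemma \ref{lemma terminates}. Its last term cannot be optimal, so it is not separated. Its groups are generated by elements $s_i'$ which are conjugate in $W$ to the $s_i$ and which together generate $\Gamma_0$. Two of them, $s_a'$ and $s_b'$, fix a common point of $\hh$. So $s_a'(s_b')^{-1} \in \Gamma$ is not loxodromic. If this element is nontrivial, Definition \ref{dfn superelliptic}(i) fails. If it is trivial, Definition \ref{dfn superelliptic}(ii) fails.
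\end{proof}

\subsection{Special cases of the criterion} \label{sec 3 special}

For a separated system, put $\Delta(\G) = \max_{i} \delta(F_0, F_i)$.

\begin{cor} \label{cor Delta}
In the setting of Theorem \ref{thm main}, suppose that $\Delta(\G) \leq \Delta$. Then $\kappa_i \leq \Delta^{g-1}$ for $1 \leq i \leq g$. If $\G$ is not in good position, there is a non-loxodromic word $w$ with $|w|_i \leq \Delta^{g-1}$ for $1 \leq i \leq g$ and $|w| \leq 2g\Delta^{g-1}$.
\end{cor}

\begin{proof}
Take $j = 0$ in (\ref{eq kappa}). The matrix is positive definite with diagonal entries $d(0, a) \leq \Delta$, so Hadamard's inequality gives the bound on $\kappa_i$. The rest follows from Theorem \ref{thm main}, since at most half of the letters of a word have index $0$.
\end{proof}

For $g = 1$ we have $\kappa_0 = \kappa_1 = 1$, so that every separated system is in good position, in agreement with \cite[\S3.4]{Y}. For $g = 2$, the bounds are simply $\kappa_0 = d(1, 2)$, $\kappa_1 = d(0, 2)$, and $\kappa_2 = d(0, 1)$. For $g = 3$ we have $\kappa_3 = xy + yz + zx$, where $x, y, z$ are the lengths of the legs of the tripod spanned by the vertices $0, 1, 2$.

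\begin{ex} \label{ex five}
Let $K = \qq_5$ and $p = 2$, and take the pairs $\{7, 12\}$, $\{0, 5\}$, $\{1, \infty\}$ of \cite[Example 2.18]{Y}. The skeleton is a path of two unit edges with the vertex $2$ in the middle, so $(\kappa_0, \kappa_1, \kappa_2) = (1, 1, 2)$. Up to conjugation and inversion, the words to be tested are the three of length $2$, which are loxodromic by (\ref{eq gap}), together with $s_0s_1s_2$ and $s_0s_2s_1s_2$. With the representatives
\[
s_0 = \begin{bmatrix} 19 & -168 \\ 2 & -19 \end{bmatrix}, \quad s_1 = \begin{bmatrix} 5 & 0 \\ 2 & -5 \end{bmatrix}, \quad s_2 = \begin{bmatrix} -1 & 2 \\ 0 & 1 \end{bmatrix},
\]
these two words have traces $280$ and $350$ and determinants $-625$ and $625$. So only $s_0s_2s_1s_2$ fails to be loxodromic, and it has $|w|_i = \kappa_i$ for all three indices.
\end{ex}

\section{Sharpness of the criteria} \label{sec 4}

\subsection{Sets whose failure is detected only by long words} \label{sec 4 sharp}

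Here and in \S\ref{sec 4 formula}, the field $K$ is discretely valued with uniformizer $\pi$ and contains a primitive $p$th root of unity $\zeta$, and $g \geq 2$. Note that $\varrho = v(\zeta - 1)$ is an integer.

\begin{thm} \label{thm sharp}
For each integer $\Delta \geq 2\varrho + 6$, there is a $(2g + 2)$-element set $S \subset \proj_K^1$ with the following properties.
\begin{enumerate}[(a)]
\item The associated system $\G$ is separated, and $\Delta(\G) \leq \Delta$.
\item The set $S$ is not superelliptic.
\item Every non-loxodromic word $w$ satisfies $|w|_1 \geq (\Delta - 2\varrho - 4)^{g-1}$.
\end{enumerate}
\end{thm}

For these sets, the least value of $|w|_1$ on a non-loxodromic word is asymptotic to both $\kappa_1$ and $\Delta^{g-1}$ as $\Delta \to \infty$. We do not determine the lower-order terms of the best possible bound. The construction iterates long powers, as do the lower bounds in \cite{LSV}. We need two lemmas.

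Suppose that a group is given as a free product of cyclic groups of order $p$, with one distinguished generator $t$, and let $x$ be another of the generators. A \emph{return} of $x$ in a word is a position at which the cyclic sequence of letters reads $x^at^bx^c$. For example, the word $xt$ has one return of $x$.

\begin{lemma} \label{lemma returns}
Let $t, x, y$ be distinct generators, and let $u = t^{e_1}y \cdots t^{e_k}y$ with $k \geq 1$ and no $e_n$ divisible by $p$. If a word has $r$ returns of $x$, then after the generator $x$ is replaced by $x' = uxu^{-1}$, it has at least $(2k - 1)r$ returns of $y$.
\end{lemma}

\begin{proof}
We may assume that the word involves $x$. It is conjugate to $x^{a_1}z_1 \cdots x^{a_M}z_M$, where $x^{a_n} \neq 1$ and the $z_n$ are nontrivial elements of the group generated by the other generators. It is then also conjugate to
\begin{equation} \label{eq substitution}
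(x')^{a_1}(uz_1u^{-1}) \cdots (x')^{a_M}(uz_Mu^{-1}).
\end{equation}
This product is cyclically reduced once each $uz_nu^{-1} \neq 1$ is written in reduced form. The returns of $x$ correspond to the $z_n$ which are powers of $t$. For each of these, $uz_nu^{-1}$ is reduced as written and contains $2k - 1$ returns of $y$.
\end{proof}

Let $t_0$ be the map $z \mapsto \zeta z$; it will be the distinguished generator. For $a \in K^\times$, let $\tau(a)$ be an element of order $p$ fixing $a$ and $a(1 + \pi^{2\varrho + 1})$. Put $t_i = \tau(\pi^i)$ for $1 \leq i \leq g - 1$. Let $t_g$ be an element of order $p$ fixing $\pi^g$ and $c\pi^g$, where $c = \zeta$ if $\varrho = 0$ and $c = 1 + \pi^{2\varrho}$ otherwise. Write $Z_i = \Fix(t_i)$.

Define the \emph{level} of $\eta \in \hh$ to be the number $r$ such that $\{z \mid v(z) \geq r\}$ is the closest point to $\eta$ on the line from $0$ to $\infty$. The level is preserved by $t_0$ and is constant on each branch at $Z_0$. The line joining the fixed points of $\tau(a)$ has distance $2\varrho + 1$ from the line from $0$ to $\infty$. So $\Fix(\tau(a))$ has distance $1$ from $Z_0$ and constant level $v(a)$. Similarly, $Z_g$ meets $Z_0$ and has constant level $g$.

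\begin{lemma} \label{lemma base}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item If $v(a) \geq g$, the system given by $t_0, \dots, t_{g-1}, \tau(a)$ is optimal.
\item For the system given by $t_0, \dots, t_g$, the word $t_0t_g$ is not loxodromic, and every non-loxodromic word has a return of $t_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the fixed sets other than $Z_0$ lie in branches at $Z_0$ of distinct levels. So no power of $t_0$ gives a reducing folding, and each of the other fixed sets has only one occupied branch.

In (b), the word $t_0t_g$ fixes a point of $Z_0 \cap Z_g$. Let $w$ be a word with no return of $t_g$. Up to conjugation, write $w = h_1t_0^{e_1} \cdots h_Mt_0^{e_M}$, where $h_n$ is a letter of index $i_n \neq 0$ and the powers of $t_0$ may be trivial. If $i_n = i_{n+1}$, with $n$ taken modulo $M$, then $t_0^{e_n} \neq 1$ and $i_n < g$. Extend the product periodically, and let $E_n$ be the image of $Z_{i_n}$ under the partial product preceding $h_n$. Then $(E_{n-1}, E_n, E_{n+1})$ is a translate of $(X, Z_{i_n}, h_n(Y))$, where
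\[
X = t_0^{-e_{n-1}}(Z_{i_{n-1}}), \qquad Y = t_0^{e_n}(Z_{i_{n+1}}).
\]
If $i_n < g$, then $X$ and $Y$ lie in the complement of the branch at $Z_0$ containing $Z_{i_n}$, because each has a different level or lies in a nontrivial translate of that branch. If $i_n = g$, they lie in the set of points of level less than $g$. In both cases they lie in a connected set missing $Z_{i_n}$, and hence in a single branch at $Z_{i_n}$. The letter $h_n$ moves that branch, so $w$ is loxodromic by Lemma \ref{lemma chain}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm sharp})]
Let $k = \lfloor \Delta / 2 \rfloor - \varrho - 1 \geq 2$. Put $s_0 = t_0$ and $s_1 = t_1$, and for $2 \leq i \leq g$ put
\[
u_i = (t_0t_{i-1})^k, \qquad s_i = u_it_iu_i^{-1}.
\]
Let $S$ consist of the fixed points of the $s_i$. Replacing $t_i$ by $s_i$ successively for $i = g, g - 1, \dots, 2$ gives a sequence of free product decompositions of the same abstract group.

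A non-loxodromic word $w$ starts with a return of $t_g$, by Lemma \ref{lemma base}(b). We apply Lemma \ref{lemma returns} at each replacement, with $x = t_i$ and $y = t_{i-1}$. At the end, $w$ has at least $(2k - 1)^{g-1}$ returns of $s_1$. Since $2k - 1 \geq \Delta - 2\varrho - 4$, this proves (c). In particular, all words of length $2$ are loxodromic. So $\G$ is separated by (\ref{eq gap}), and the $2g + 2$ fixed points are distinct. The word $t_0t_g$ is not loxodromic, so (b) follows from Theorem \ref{thm main}.

It remains to bound $\Delta(\G)$. We have $\delta(F_0, F_1) = 1$. For $i \geq 2$, let $\xi$ be the closest point of $Z_0$ to $Z_{i-1}$. The element $t_0t_{i-1}$ moves $\xi$ by $2$, so $u_i$ moves it by at most $2k$. To go from $\xi$ to $Z_i$, one travels $\varrho$ to the line from $0$ to $\infty$, then $1$ along this line, and then at most $\varrho + 1$. Hence
\[
\delta(F_0, F_i) = \delta(Z_0, u_i(Z_i)) \leq \delta(\xi, u_i(\xi)) + \delta(\xi, Z_i) \leq 2k + 2\varrho + 2 \leq \Delta. \qedhere
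\]
\end{proof}

\begin{rmk} \label{rmk sharp d}
If $t_g$ is replaced by $\tau(\pi^g)$, the same construction gives a superelliptic set with $\kappa_1 \leq \Delta^{g-1}$. The word $w = t_0\tau(\pi^g)$ has $\ell(w) = 2$ and $|w|_1 \geq (\Delta - 2\varrho - 4)^{g-1}$. So the inequality in Theorem \ref{thm main}(d) is asymptotically sharp as well.
\end{rmk}

\subsection{There is no closed formula} \label{sec 4 formula}

Theorem \ref{thm main} describes the superelliptic sets with a given skeleton by finitely many inequalities. We now show that no description works for all skeleta at once, even if quantifiers are allowed.

\begin{prop} \label{prop no formula}
Suppose that $K$ is complete of characteristic $0$ and that $g \geq 2$. The set of superelliptic tuples $(a_0, b_0, \dots, a_g, b_g)$ is not definable by any first-order formula in the language of valued fields with parameters from $K$.
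\end{prop}

\begin{proof}
In a Henselian valued field of characteristic $0$, every infinite definable subset of the field has non-empty interior \cite{vdD}. A definable subset of $\proj_K^1$ therefore has only finitely many isolated points.

Fix the first $g$ pairs to be the fixed points of $t_0, \dots, t_{g-1}$. Let $X$ be the set of $a \in \proj_K^1$ for which no pair $(a, b)$ completes them to a superelliptic tuple. If the proposition were false, $X$ would be definable. We have $0 \in X$, since $0$ is a fixed point of $t_0$. By Lemma \ref{lemma base}(a), no $a \in K^\times$ with $v(a) \geq g$ lies in $X$. So $0$ is isolated in $X$.

Conjugating the last generator by an element of $\langle t_0, \dots, t_{g-1} \rangle$ does not affect good position. Hence $X$ is invariant under $t_0t_1$. This element is loxodromic and does not fix $0$, so the orbit of $0$ under its powers is infinite. Thus $X$ has infinitely many isolated points, a contradiction.
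\end{proof}

\subsection{Loxodromic words do not suffice for general valuations} \label{sec 4 exotic}

Our last example shows that Theorem \ref{thm general}(b) cannot be weakened to the condition that all words be loxodromic.

\begin{prop} \label{prop exotic}
For every odd prime $p$, there are a real-valued field $K$ and a $6$-element set $S \subset \proj_K^1$ satisfying conditions (i) and (ii) of Definition \ref{dfn superelliptic} whose associated system is separated but not folding equivalent to an optimal system.
\end{prop}

\begin{proof}
Let $W = \langle t \rangle * \langle x_0 \rangle * \langle x_1 \rangle$ with all three factors of order $p$. For $n \geq 0$, define
\[
k_n = 2^{n+2}, \qquad u_n = (t\,x_{n+1}\,t^{-1}x_{n+1})^{k_n / 2}, \qquad x_{n+2} = u_n^{-1}x_nu_n, \qquad \lambda_n = \prod_{m < n}(2k_m + 1).
\]
Then $W = \langle t \rangle * \langle x_n \rangle * \langle x_{n+1} \rangle$ for each $n$, and we call this decomposition \emph{stage $n$}. Fix a word $w$. At stage $n$, let $M_n$ be its number of letters in $\langle x_n \rangle$ and $r_n$ its number of returns of $x_{n+1}$. We first show that
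\begin{equation} \label{eq growth}
\liminf_{n \to \infty} M_n / \lambda_n > 0.
\end{equation}

Lemma \ref{lemma returns} gives $r_n \geq (2k_n - 1)r_{n+1}$, so $r_n = 0$ for all large $n$. Fix such an $n$, and write $y = x_{n+1}$ and $u = u_n = t\,y\,t^{-1}y\,t\,y \cdots$. Since $r_n = 0$, we have $M_n \geq 1$, and each element $z$ standing between consecutive letters from $\langle x_n \rangle$ has the form $t^a \neq 1$ or $t^ay^bt^c$ with $y^b \neq 1$. With congruences taken modulo $p$, the reduced form of $zu$ begins as follows, where the first power of $t$ may be trivial:
\[
zu = \begin{cases}
t^{a+1}y \cdots & \text{if } z = t^a, \\
t^ay^b\,t^{c+1}y\,t^{-1}y \cdots & \text{if } z = t^ay^bt^c, \ c \not\equiv -1, \\
t^ay^{b+1}\,t^{-1}y \cdots & \text{if } z = t^ay^bt^{-1}, \ b \not\equiv -1, \\
t^{a-1}y\,t\,y \cdots & \text{if } z = t^ay^{-1}t^{-1}.
\end{cases}
\]
In each case $zu$ has at least $k_n - 1$ letters in $\langle y \rangle$. Because $t \neq t^{-1}$, it differs from $u$ before the third of them. So $u^{-1}zu$ has at least $2k_n - 5$ letters in $\langle y \rangle$. Rewriting $w$ at stage $n + 1$ as in (\ref{eq substitution}), we get $M_{n+1} \geq (2k_n - 5)M_n$. This proves (\ref{eq growth}), as $\sum_n 1 / k_n$ converges.

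Let $K_0$ be a discretely valued field containing a primitive $p$th root of unity $\zeta$. Take the optimal system given by $t_0, t_1, \tau(\pi^2)$ over $K_0$, and lift its generators to matrices with eigenvalues $1$ and $\zeta$. Let $\rho_N : W \to \GL_2(K_0)$ send $t, x_N, x_{N+1}$ to these three matrices. Lemma \ref{lemma optimal}(a) gives $\ell(\rho_N(w)) \geq M_N$. Since $t_0$ fixes $o$, the displacements $D_n = \delta(o, \rho_N(x_n)(o))$ satisfy $D_n \leq 2k_nD_{n+1} + D_{n+2}$. By descending induction,
\begin{equation} \label{eq displacement}
D_n \leq c_0\lambda_N / \lambda_n \quad \text{for } n \leq N,
\end{equation}
where $c_0 = \max\{D_N, D_{N+1}\}$ does not depend on $N$. A matrix with unit determinant moves $o$ by $-2$ times the least valuation of its entries. So the entries of $\rho_N(x_0)$ and $\rho_N(x_1)$ have valuation at least $-c_0\lambda_N / 2$.

We now pass to a rescaled ultrapower, a standard construction (see \cite{KT}). Fix a non-principal ultrafilter $\omega$ on the natural numbers. On the ring of sequences $(\alpha_N)$ in $K_0$ for which $v(\alpha_N) / \lambda_N$ is bounded below, put $v_\omega((\alpha_N)) = \lim_\omega v(\alpha_N) / \lambda_N$. The sequences with $v_\omega = \infty$ form a maximal ideal, and the quotient $K$ is a field with real valuation $v_\omega$. The maps $\rho_N$ define $\rho : W \to \GL_2(K)$. The images of $t, x_0, x_1$ have eigenvalues $1$ and $\zeta$, so they give elements of order $p$ with fixed points in $\proj_K^1$. Let $S$ be the set of these fixed points.

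By (\ref{eq ell}), we have $\ell(\rho(w)) = \lim_\omega \ell(\rho_N(w)) / \lambda_N$, which is positive for every word by (\ref{eq growth}). So the system is separated, $W$ embeds in $\PGL_2(K)$, and conditions (i) and (ii) hold. On the other hand, (\ref{eq displacement}) gives $\ell(\rho(tx_n)) \leq c_0 / \lambda_n$, which tends to $0$. By Theorem \ref{thm general}, the system is not folding equivalent to an optimal one.
\end{proof}

\end{document}
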